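\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{Deterministic Vertex Connectivity in Almost-Linear Time\\ for Graphs with Few Twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex connectivity $\kappa$ of an $n$-vertex $m$-edge graph can be computed by a \emph{randomized} algorithm in $\Oh(m)$ time.\footnote{$\Oh(\cdot)$ hides a factor $m^{o(1)}$.} The best \emph{deterministic} bound for general $\kappa$ is $\Oh(m+n\kappa^2)$ [Jiang, Nalam, Saranurak and Yingchareonthawornchai, STOC'25]. This loses a factor $\kappa$ on graphs with $\Theta(n\kappa)$ edges, to which the problem reduces.

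Fix $\eps>0$, and call two vertices \emph{twins} if together they have at most $(1+\eps)\kappa$ neighbors. We give an exact deterministic algorithm that runs in $\Oh(m+nt^2)$ time when every vertex has fewer than $t$ twins. The bound does not depend on $\kappa$. It is almost linear for every graph whose connectivity is at most $1-\eps$ times its minimum degree $\delta$, for every graph in which no two vertices share more than $(1-\eps)\delta$ neighbors, and more generally whenever $t\le\sqrt{m/n}$. An almost-linear bound for graphs with many twins remains open.

The main step replaces the random choice of a vertex on each side of a minimum cut. We first find a set that lies approximately on one side. We then delete a flow that covers nearly all of the separator, and read off a set that lies exactly on that side from a maximum adjacency ordering.
\end{abstract}

\section{Introduction}

The \emph{vertex connectivity} $\kappa$ of an undirected graph is the size of a smallest vertex set whose removal disconnects it. Whether $\kappa$ can be computed in linear time is a question of Aho, Hopcroft and Ullman \cite{AHU}. With randomization the answer is yes up to a subpolynomial factor, because Li et al.~\cite{LNPSY} reduced the problem to polylogarithmically many max-flows.

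Max-flow now has a deterministic almost-linear-time algorithm \cite{flow}, so the only randomness left is in the reduction. Even \cite{Even} used $O(n+\kappa^2)$ max-flows, and Gabow \cite{Gabow} used $O(n+\kappa\sqrt n)$. For very small $\kappa$ there are algorithms with almost-linear \cite{SY} and linear \cite{Kor} running time. Nalam, Saranurak and Yingchareonthawornchai \cite{NSY} reached $\Oh(\kappa^2)$ max-flows by terminal reduction. Together with Jiang \cite{JNSY}, they improved this to $\Oh(\kappa)$, which gives time $\Oh(m+n\kappa^2)$ after sparsification.

The remaining factor $\kappa$ has a simple cause. A flow computation needs a vertex on each side of the cut, and the separator may contain any $\kappa$ vertices that a deterministic algorithm tries. This happens even when both sides are large. For that case, \cite{JNSY} asks for any $o(mn)$-time algorithm, and \cite{NSY} asks for a $(1+\eps)$-approximation with $o(n)$ max-flows.

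\subsection{Our Results}

Fix a rational constant $\eps\in(0,1/2]$. Two distinct vertices $u,v$ are \emph{twins} if
\[|N(u)\cup N(v)|\le(1+\eps)\kappa .\]
Every degree is at least $\kappa$. So twins have nearly the smallest possible degree and nearly the same neighborhood. We show that the factor $\kappa$ can be removed unless such vertices come in large clusters.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a non-complete undirected graph $G$ and an integer $t\ge1$, runs in $\Oh(m+nt^2)$ time, and outputs a separator of $G$. If every vertex has fewer than $t$ twins, then the separator is minimum.
\end{theorem}

Thus $\kappa$ in the bound of \cite{JNSY} can be replaced by the number of twins. Let $\delta$ denote the minimum degree.

\begin{corollary}\label{cor}
A minimum separator can be found deterministically in $\Oh(m)$ time in each of the following cases:
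\begin{enumerate}
\item $\kappa\le(1-\eps)\delta$;
\item no two vertices have more than $(1-\eps)\delta$ common neighbors;
\item $G$ has no $K_{s,s}$ subgraph, for a fixed $s$;
\item every vertex has at most $\sqrt{m/n}$ twins.
\end{enumerate}
\end{corollary}

By the first case, $k$-vertex connectivity of an \emph{arbitrary} graph can be decided in deterministic $\Oh(m)$ time for every $k\le(1-\eps)\delta$. Comparing the output with a smallest neighborhood also gives a $(1+\eps)$-approximation on all graphs. The other cases allow $\kappa=\delta$, and the second includes dense graphs with $\kappa=\Theta(n)$. To our knowledge, no exact deterministic almost-linear-time algorithm has been published for any of the four classes.

Theorem~\ref{thm:main} falls short of a full derandomization of \cite{LNPSY}. When some vertex has $\kappa^{1-o(1)}$ twins, it does not improve on \cite{JNSY}. The bound on the number of twins is a promise, which the algorithm does not verify.

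\subsection{Techniques}

A \emph{cut} $(L,S,R)$ is a partition of the vertices with $L,R\ne\emptyset$ and no edge between $L$ and $R$. Its size is $|S|$. We call it \emph{balanced} if $|L|,|R|>\eps\kappa$, and \emph{unbalanced} otherwise. Put $K_0=2^{(\log_2m)^{2/3}}$. Both of our subroutines work under the assumption
\begin{equation}\label{star}
\text{every vertex has fewer than $t$ twins, and }\kappa\ge K_0t. \tag{$\star$}
\end{equation}

\begin{theorem}[Unbalanced cuts]\label{thm:unbal}
If \eqref{star} holds and some minimum cut is unbalanced, then a minimum separator can be found deterministically in $\Oh(m+nt^2)$ time.
\end{theorem}

\begin{theorem}[Balanced cuts]\label{thm:bal}
If \eqref{star} holds and some minimum cut is balanced, then a minimum separator can be found deterministically in $\Oh(m)$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\kappa<K_0t$, then sparsification (Fact~\ref{f:ni}) followed by the $\Oh(m\kappa)$-time algorithm of \cite{JNSY} finds a minimum separator in $\Oh(m+nt^2)$ time. Run this algorithm and the two above, stopping each at its time bound. Among their outputs and the neighborhood of a vertex of minimum degree, return the smallest set that is a separator of $G$.
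\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In case 1 there are no twins. In case 2 there are none for the parameter $\eps/2$. In case 3 take $\eps=1/(2s)$. A twin of $v$ misses at most $\eps\kappa$ neighbors of $v$, so $v$ and $s-1$ of its twins have at least $\kappa/2$ common neighbors. Hence either $t=s$ is valid, or $\kappa<2s$ and the first branch of the previous proof applies. Case 4 is immediate.
\end{proof}

Most of the work goes into Theorem~\ref{thm:bal}. It has three steps.

\paragraph{Sets as terminals.}
A set of more than $\kappa$ vertices inside $L\cup S$ is as useful as a vertex of $L$, and it cannot be hidden in $S$. Suppose we have a family of such sets in which no member meets both sides and both sides are represented. Then terminal reduction finds the cut. The outline follows Li and Panigrahi \cite{LP} and \cite{NSY}.

\paragraph{From approximate to exact terminals.}
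One wrong vertex ruins a terminal, while a deterministic sample is only approximately correct. We bridge this gap as follows. From an approximate terminal, which we call a \emph{seed}, we compute a nearly minimum cut whose side $W$ lies mostly in $L$. This uses a volume penalty, as in flow-based cut improvement \cite{AL}. A maximum flow out of $W$ must pass through almost all of $S\cap W$, and it can be chosen to touch little of $W$. After its vertices are deleted, what remains of the separator is tiny compared with the degrees. A maximum adjacency ordering \cite{NI} then separates the two sides exactly. Henzinger \cite{Hen} exploited a gap between degree and connectivity with related tools to get a $2$-approximation.

\paragraph{Finding seeds.}
If $L$ contains many edges between vertices of low degree, then expander decomposition gives a seed or an exact terminal. Otherwise many vertices of $L$ have almost all their neighbors in one set of size $\kappa\cdot2^{(\log\log m)^{O(1)}}$. We then sample neighborhoods deterministically so that low-degree moments are preserved, using halving from discrepancy theory \cite{CM,KL}. A Chebyshev polynomial, as in the approximation of the OR function \cite{NS}, shows that some sampled neighborhood almost avoids $R$. Two such neighborhoods form a seed unless they belong to twins.

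\subsection{Organization}
Section~\ref{sec:pre} lists the tools we cite. Section~\ref{sec:unbal} proves Theorem~\ref{thm:unbal}, and Section~\ref{sec:bal} proves Theorem~\ref{thm:bal}. Section~\ref{sec:open} states open problems.

\section{Preliminaries}\label{sec:pre}

All algorithms are deterministic. The input $G=(V,E)$ is simple and connected, and $m$ exceeds a constant that depends on $\eps$. Hidden constants may depend on $\eps$. We put $h=\lceil4\log_2m\rceil$.

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N[X]=X\cup N(X)$. We write $e(X)$ for the number of edges inside $X$, and $\vol(X)$ for the sum of the degrees in $X$. For a function $a$ on $V$, let $a(X)=\sum_{v\in X}a(v)$. If $X\neq\emptyset$ and $N[X]\ne V$, then $|N(X)|\ge\kappa$. In every flow instance below, the numbers are polynomially bounded and have a polynomially bounded common denominator.

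\begin{fact}[\cite{flow}]
Maximum flows, minimum cuts and minimum-cost maximum flows can be computed in almost-linear time.
\end{fact}

\begin{fact}[\cite{NI}]\label{f:ni}
Given $j$, one can find in $O(m)$ time a spanning subgraph $G'$ that is a union of $j$ forests and has the following properties. Every $v$ has degree at least $\min\{\deg_G(v),j\}$ in $G'$. For every $S$ with $|S|<j$, the graphs $G-S$ and $G'-S$ have the same components.
\end{fact}

\begin{fact}[Isolating cuts \cite{LP,LNPSY,CQ}]\label{f:iso}
Let $T$ be an independent set of size at least two in a graph whose other vertices have positive weights. In almost-linear time one can find, for every $x\in T$, a minimum-weight set disjoint from $T$ that separates $x$ from $T\setminus\{x\}$, together with the component of $x$ after its removal. These components are pairwise disjoint.
\end{fact}

\begin{fact}[Expander decomposition \cite{CGLNPS}]\label{f:exp}
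For every constant $\beta>0$ there is $\phi=2^{-O((\log\log m)^3)}$ with the following property. In $\Oh(m)$ time, the vertices of a graph with at most $m$ edges can be partitioned into pieces so that each piece induces a graph of conductance at least $\phi$, and at most a $\beta$ fraction of the edges join different pieces.
\end{fact}

This is the decomposition of \cite{CGLNPS} with trade-off parameter $r=\lceil\log\log m\rceil$. The next fact is the prime-based hit-and-miss family of \cite{KP}, which \cite{NSY} also uses. It holds because a positive integer below $N$ has fewer than $\log_2N$ prime factors.

\begin{fact}\label{f:hash}
Consider the $(q\log N)^{O(1)}$ residue classes of $\{1,\dots,N\}$ modulo the first $q\lceil\log_2(2N)\rceil$ primes. For every $i$ and all nonnegative weights on the other elements, some class contains $i$ and at most a $1/q$ fraction of the total weight.
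\end{fact}

We call these the \emph{$q$-classes} of any indexed family.

\begin{fact}[Set balancing \cite{AS}]\label{f:bal}
Given sets of total size at most $m^2$, one can two-color their elements in nearly linear time so that each set $X$ has $|X|/2\pm O(\sqrt{|X|h})$ elements of each color. If all sets have size at most $d$, and $q\in(d/4,d]$ is a power of four, then one can use $q$ colors so that each set has $O(h)$ elements of each color.
\end{fact}

The first statement is the method of conditional expectations. The second follows by applying it $\log_2q$ times, since each round changes the square root of a part's size from $\sqrt x$ to at most $\sqrt{x/2}+O(\sqrt h)$.

\section{Unbalanced Vertex Cuts}\label{sec:unbal}

This section proves Theorem~\ref{thm:unbal}. Assume \eqref{star}, and let $(L,S,R)$ be a minimum cut with $|L|\le\eps\kappa$. Any two vertices of $L$ are twins, so $|L|\le t$ and $\kappa\le\delta<\kappa+t$.

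Let $U\supseteq L$ be the set of vertices of degree at most $d=\delta+t$. Call $u,v\in U$ \emph{close} if $|N(u)\triangle N(v)|\le2t$. Any two vertices of $L$ are close. If distinct $u,v\in U$ are not twins, then
\[|N(u)\setminus N(v)|\ge\eps\kappa-2t\ge\eps\kappa/2>2t .\]
In particular, close vertices are twins.

\begin{lemma}\label{lem:close}
All close pairs $u,v$ and their sets $N(u)\triangle N(v)$ can be listed in $\Oh(m+nt^2)$ time.
\end{lemma}

Given the lemma, we remove common neighbors as in \cite{LNPSY,JNSY}.

\begin{proof}[Proof of Theorem~\ref{thm:unbal}]
For $v\in U$, let $C_v$ consist of $v$ and the vertices close to it. Then $|C_v|\le t$. If $v\in X\subseteq C_v$, then
\[|N(X)|=|N[v]|+\Big|\bigcup_{u\in X}\big(N[u]\setminus N[v]\big)\Big|-|X| .\]
Minimizing this over $X$ is a minimum cut problem with $O(t^2)$ arcs. Let $X$ be the best set over all $v$. Since $L$ is a candidate, $|N(X)|\le\kappa$. We have $n>(1+\eps)\kappa$, because otherwise all pairs would be twins. So $|N[X]|\le\kappa+t<n$, and $N(X)$ is a minimum separator.
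\end{proof}

The proof of the lemma multiplies hash functions along an expander, as in the correlation amplifiers of \cite{KKKO}. We keep only one matching of the expander in each round, so the number of functions does not grow.

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Apply Fact~\ref{f:bal} to the sets $N(u)$, $u\in U$, to color $V$ with $q=\Theta(\kappa)$ colors. The neighborhoods of two non-twins differ in $\Omega(q/h)$ colors.

Put $\lambda=2^{-\sqrt{\log_2m}}$. A power of the expander of \cite{GG} gives $J=\lambda^{-O(1)}$ permutations $\pi_1,\dots,\pi_J$ of the colors such that, for all sets $X,Y$ of colors,
\begin{equation}\label{eq:mix}
\Big|\frac1J\sum_j|\{i\in X:\pi_j(i)\in Y\}|-\frac{|X||Y|}q\Big|\le\lambda\sqrt{|X||Y|}.
\end{equation}
Let $g_i(u)$ be the set of neighbors of $u$ whose color is one of $\pi_1(i),\dots,\pi_J(i)$. Throughout, we replace the values of these functions by integer names, found by sorting. A close pair disagrees on at most $2tJ$ of the $q$ functions. By \eqref{eq:mix}, two non-twins agree on $O(\lambda^2hq)\le\lambda q$ of them.

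Let $\Psi$ be the number of pairs $(i,\{u,v\})$ with $g_i(u)=g_i(v)$. In one round we replace every $g_i$ by $(g_i,g_{\pi_j(i)})$, using the $j$ that minimizes the new $\Psi$. The number of disagreements of any pair at most doubles. The set $X$ of functions on which two non-twins agree can only shrink, so $|X|\le\lambda q$ in all rounds. By \eqref{eq:mix}, its new size averaged over $j$ is at most $2\lambda|X|$. There are at most $nt$ twin pairs, so the new value of $\Psi$ is at most $2\lambda\Psi+ntq$.

After $r=O(\sqrt{\log m})$ rounds we have $\Psi\le3ntq$. Each close pair then disagrees on at most $x=2^{r+1}tJ$ functions, and $2x\le q$ by \eqref{star}. Take the $2x$ functions with the fewest agreeing pairs, and list these pairs. The list has length at most $6ntx=\Oh(nt^2)$. At most $6nt$ pairs occur in it $x$ or more times, and all close pairs do.

To test these pairs, store each $N(u)$ as a binary trie, and give equal subtries equal names by sorting level by level. A search that skips equal subtries lists $N(u)\triangle N(v)$ in $O(\log n)$ time per element. We stop it after $2t+1$ elements.
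\end{proof}

\section{Balanced Vertex Cuts}\label{sec:bal}

This section proves Theorem~\ref{thm:bal}. Assume \eqref{star}. Put $\eta=\eps/1000$ and $\zeta=\eta^4$. By trying $O(\log m)$ integers $k\le2\delta$, we may assume
\[\kappa<k\le(1+\zeta)\kappa .\]
Let $\phi\le1$ be given by Fact~\ref{f:exp} for $\beta=\zeta/4$. The remaining parameters are
\[k^+=(1+\eta)k,\qquad \xi=\frac{\zeta^3k}{3h},\qquad K=\frac{h^3}{\phi},\qquad\theta_1=\eta^3k,\qquad\theta_2=\frac k{K^2}.\]
Every fixed power of $K$ is $o(K_0)$.

We replace $G$ by the subgraph of Fact~\ref{f:ni} with $j=2k$. This preserves the minimum cuts. It creates no twins, because a vertex of degree below $2k$ in the subgraph has kept all its edges. The graph now has at most $2kn=O(m)$ edges, and $e(Z)\le2k|Z|$ for every $Z$. Hence
\begin{equation}\label{eq:vol}
\vol(Z)\le6k|Z|\qquad\text{whenever }|N(Z)|\le2k .
\end{equation}
Since $k^++\eps k/2\le(1+\eps)\kappa$, the bound on twins gives the following.

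\begin{claim}\label{c:twin}
If $|Q|\le k^+$, then at most $t$ vertices have at most $\eps k/4$ neighbors outside $Q$.
\end{claim}

Section~\ref{sec:red} finds the cut from exact terminals. Sections~\ref{sec:ext} and~\ref{sec:ref} turn seeds into terminals, and Section~\ref{sec:seed} finds the seeds. Section~\ref{sec:all} assembles the algorithm. Two sampling lemmas are deferred to Section~\ref{sec:samp}.

\subsection{Terminal Reduction}\label{sec:red}

A \emph{terminal} is a set of at least $k$ vertices. A cut $(L,S,R)$ \emph{respects} a family of terminals if no terminal meets both $L$ and $R$, some terminal meets $L$, and some terminal meets $R$. The results of this subsection hold for every positive integer $k$.

\begin{lemma}\label{lem:steiner}
Given a family $\cA$ of terminals of total size $\Oh(m)$, one can find in $\Oh(m)$ time a separator of size less than $k$, provided some cut of size less than $k$ respects $\cA$.
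\end{lemma}

Let $C=c_0h$ for a large constant $c_0$, and put $\Lambda=4Ch$ and $q=32h^2\Lambda$.

\begin{claim}\label{c:red}
If $N=|\cA|>2q$, then in $\Oh(m)$ time one can find either a separator of size less than $k$, or a subfamily $\cD'$ of at least $N/(32h^2)$ terminals with the following property. If a cut of size less than $k$ respects $\cA$ and each of its sides meets more than $q$ terminals, then it respects $\cA\setminus\cD'$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:steiner}]
We use the following test. For each union of two $(q+1)$-classes of $\cA$, add for every member $A$ a new vertex adjacent to all of $A$, and apply Fact~\ref{f:iso} to the new vertices. An isolating cut of size less than $k$ contains no terminal entirely, so it is a separator of $G$.

Suppose a side $L$ of the respecting cut meets at most $q$ terminals. By Fact~\ref{f:hash}, one class has exactly one terminal meeting $L$. Another class has a terminal meeting $R$ and none meeting $L$. So the test succeeds. If the test fails, we apply Claim~\ref{c:red} and repeat with $\cA\setminus\cD'$. There are $O(h^3)$ repetitions.
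\end{proof}

\begin{proof}[Proof of Claim~\ref{c:red}]
We work in phases $j=0,1,\dots$ and put $z=k/2^j$. We maintain a set $Y\subseteq V$, an active family $\cB\subseteq\cA$, and a collection of paths, each owned by a member of $\cA$. At the start of phase $j$:
\begin{enumerate}
\item Each path starts in its owner, and its last vertex is its only vertex in $Y$. Paths with the same owner have distinct last vertices.
\item Each vertex of $Y$ ends at least $C$ paths. Each other vertex lies on at most $j$ paths.
\item Each active terminal owns at least $k-z$ paths, and $|\cB|\ge(1-j/(4h))N$.
\end{enumerate}
Initially $Y=\emptyset$, $\cB=\cA$, and there are no paths. If $z<1$, we stop with $\cD=\cB$. So $j\le h$ throughout.

\emph{One phase.} Give the active terminals distinct $h$-bit labels. For each bit position, compute a maximum flow in $G-Y$ with vertex capacities $\Lambda$. Each active terminal with bit $0$ may send a total of $z$ from its vertices, and each with bit $1$ may receive a total of $z$. If some flow has value at least $zN/(8h^2)$, we stop, and let $\cD$ be the terminals that send at least $z/(16h^2)$ in it. Then $|\cD|\ge N/(16h^2)$.

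Otherwise the $h$ minimum cuts have total capacity less than $zN/(8h)$. They consist of at most $N/(8h)$ terminals, which we deactivate, and a vertex set $Y'$ with $|Y'|\le zN/(8h\Lambda)$. The sets reachable from different active terminals in $G-Y-Y'$ are disjoint. So in $\Oh(m)$ total time we can look, for each active $A$, for $k$ vertex-disjoint paths from $A$ to $Y\cup Y'$, each stopping at its first vertex in $Y\cup Y'$. If they do not exist, Menger's theorem gives fewer than $k$ vertices that separate $A$ from another active terminal, and we return this separator.

Now discard the old paths that meet $Y'$. There are at most $h|Y'|$ of them. Add each new path unless its owner already has a path with the same last vertex. Every active terminal now owns at least $k$ paths.

Next discard each path whose last vertex ends fewer than $C$ paths. Such a vertex is in $Y'$ or has just lost a path, so at most $C(h+1)|Y'|\le zN/(16h)$ paths are discarded. Deactivate the terminals that lose more than $z/2$ paths in this step. There are at most $N/(8h)$ of them. Let the new $Y$ be the set of last vertices of the remaining paths. The invariants now hold for phase $j+1$.

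\emph{The output.} When we stop, use Fact~\ref{f:bal} to two-color $\cA$ so that each $y\in Y$ ends at least $C/4$ paths with owners of each color. Let $\cD'$ be the larger color class within $\cD$.

Consider a cut $(L,S,R)$ as in the claim, and suppose that all terminals meeting $L$ are in $\cD'$. Put $s=|S\setminus Y|$. Each $y\in Y\cap L$ ends at least $C/4$ paths that start outside $L$, and these paths meet $S\setminus Y$. So $|Y\cap L|\le4hs/C\le s/4$. Also $|Y\cap S|\le k-1-s$. Therefore each terminal meeting $L$ owns at least $3s/4+1-z$ paths that end in $R$. These paths meet $S\setminus Y$ too, so
\[q\,(3s/4+1-z)\le hs .\]
Since $q\ge4h$, we get $s\le2(z-1)$. This is impossible if $z<1$.

If $z\ge1$, then each terminal meeting $L$ sends at least $z/(16h^2)$ flow to terminals outside $\cD$, which are disjoint from $L$. This flow passes through $S\setminus Y$. So $qz/(16h^2)\le\Lambda s<2\Lambda z$, contrary to the choice of $q$. The same argument applies to $R$.
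\end{proof}

\subsection{Extracting Terminals}\label{sec:ext}

From now on, fix a balanced minimum cut $(L,S,R)$. Then $N(L)=N(R)=S$. Everything we prove for $L$ holds for $R$ by symmetry.

\paragraph{Algorithm.} \textsc{Extract}$(X,\theta)$ computes a maximum adjacency ordering of $G[X]$ \cite{NI}. That is, it repeatedly scans an unscanned vertex with the largest number of scanned neighbors. We call this number the \emph{attachment} of the vertex. The ordering is cut into \emph{runs}: a new run starts whenever a vertex is scanned with attachment less than $\theta$. For each run $I$, put
\[A_I=I\cup\{w\in V: w\text{ has at least $\theta$ neighbors in }I\}.\]
The output is the \emph{group} of all sets $A_I$ with at least $k^+$ vertices. The time and the output size are $O(\vol(X))$.

The set $X$ and its group are \emph{clean} if $|X\cap S|<\theta$. The side $L$ is \emph{served} if some clean group contains a terminal disjoint from $R$.

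\begin{lemma}\label{lem:runs}
Each vertex of $X$ has fewer than $\theta$ neighbors in earlier runs. If $X$ is clean, then no set $A_I$ meets both $L$ and $R$.
\end{lemma}

\begin{proof}
When a run starts, all attachments are less than $\theta$. This gives the first statement.

Let $\alpha_L$ and $\alpha_R$ be the largest attachments of unscanned vertices in $L$ and in $R$, or $0$ if there are none. We claim that $\min\{\alpha_L,\alpha_R\}$ never exceeds the number of scanned vertices of $S$. Scanning a vertex of $S$ raises both values by at most one. When a vertex of $L$ is chosen, $\alpha_R$ is the minimum, and scanning that vertex leaves $\alpha_R$ unchanged. The case of $R$ is symmetric.

Suppose a run meets both sides. Then it contains, say, $u\in L$ followed by $u'\in R$, with only vertices of $S$ between them. When $u$ is scanned, $\alpha_R$ is at most the number of scanned vertices of $S$. So $u'$ is scanned with attachment at most $|X\cap S|<\theta$ and starts a new run, a contradiction.

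Finally, if $I\subseteq L\cup S$, then a vertex with $\theta$ neighbors in $I$ has a neighbor in $L$. So $A_I\subseteq L\cup S$, and likewise for $R$.
\end{proof}

We next give a condition under which the group is useful. Let $\out_B(Z)$ be the number of edges between $Z$ and $V\setminus(Z\cup B)$, and put
\[\psi_B(Z)=e(Z)-\out_B(Z)/\eta .\]

\begin{lemma}\label{lem:serve}
Let $X$ be clean for $\theta\le\theta_1$, and let $Z=X\cap L$. If some set $B$ satisfies $\theta|B|\le\eta^2k^2$ and $\psi_B(Z)>2\eta k|Z|$, then \textsc{Extract}$(X,\theta)$ serves $L$.
\end{lemma}

\begin{proof}
At most $\theta|Z|$ edges inside $Z$ join different runs. Splitting $Z$ along the runs therefore lowers the sum of $\psi_B$ by at most $3\theta|Z|/\eta\le\eta k|Z|$. So for some run $I$, the set $Z'=I\cap L$ has $\psi_B(Z')>\eta k|Z'|$. As $e(Z')\le|Z'|^2/2$, we get $|Z'|>2\eta k$. By Lemma~\ref{lem:runs}, $A_I$ is disjoint from $R$.

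Suppose $|A_I|<k^+$. Then $e(Z')\le k|Z'|$, so $\out_B(Z')<\eta k|Z'|$. Each vertex of $B\setminus A_I$ has fewer than $\theta$ neighbors in $Z'$. So the number of edges from $Z'$ to $V\setminus A_I$ is at most
\[\eta k|Z'|+\theta|B|\le\tfrac32\eta k|Z'| .\]
Hence more than $\eta k\ge t$ vertices of $Z'$ have at most $3\eta k$ neighbors outside $A_I$. This contradicts Claim~\ref{c:twin}.
\end{proof}

\subsection{From Seeds to Terminals}\label{sec:ref}

A \emph{seed} is a function $a:V\to[0,1]$ with $a(V)\ge k^+$. It is an \emph{$L$-seed} if $a(R)\le\xi$, and an \emph{$R$-seed} if $a(L)\le\xi$.

\paragraph{Algorithm.} \textsc{Refine}$(\cS,b)$ takes a family $\cS$ of seeds and a further seed $b$. For each $\gamma\in\{2^{-h},2^{-h+1},\dots,1\}$ it does the following.
\begin{enumerate}
\item For each $a\in\cS$, let $b_a$ be the sum of $b$ and all other members of $\cS$. Compute pairwise disjoint sets $W_a\subseteq V$ such that $W_a$ minimizes
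\[\Phi_\gamma(X)=|N(X)|+a(V\setminus N[X])+b_a(X)+\gamma\vol(X).\]
\item For each nonempty $W=W_a$, give each $v\in W$ the supply $k\deg(v)/(\zeta\vol(W))$. Compute a minimum-cost maximum flow from these supplies to $N(W)$. Entering a vertex has capacity $1$ and cost $1$. Flow that starts at a vertex does not enter it.
\item Let $F$ be the set of vertices of $W$ that the flow enters. Call \textsc{Extract}$(W\setminus F,\theta_1)$.
\end{enumerate}

Step 1 is one use of Fact~\ref{f:iso}. Add a vertex $x_a$ for each $a\in\cS$, and join it to each $v$ with $a(v)>0$ through a new vertex of weight $a(v)$. Add one more vertex $x_0$, joined to each $v$ in the same way with weight $b(v)+\gamma\deg(v)$. The original vertices have weight $1$, and $T$ consists of $x_0$ and the vertices $x_a$. Since $a\le1$, an isolating cut for $x_a$ whose component meets $V$ in $X$ has weight at least $\Phi_\gamma(X)$. Conversely, every $X$ gives an isolating cut of weight $\Phi_\gamma(X)$.

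If the seeds have total support $\Oh(m)$, then \textsc{Refine} takes $\Oh(m)$ time. Each vertex takes part in $O(h)$ calls of \textsc{Extract}.

\begin{lemma}\label{lem:refine}
Suppose $b$ is an $R$-seed, $a\in\cS$ is an $L$-seed, and the other members of $\cS$ have total mass at most $\xi$ on $L$. Then \textsc{Refine}$(\cS,b)$ serves $L$.
\end{lemma}

\begin{proof}
We have $\Phi_0(L)\le\kappa+3\xi$. If $N[X]=V$, then $\Phi_0(X)\ge|V\setminus X|+b(X)\ge k^+$. It follows that $\Phi_0(X)\ge\kappa$ for every nonempty $X$.

\emph{Choosing $\gamma$.} Let $\mu(\gamma)=\min_X\Phi_\gamma(X)$. Taking $X=L$ gives $\mu(2^{-h})\le(1+\zeta)k$. On the other hand, $\mu(1)\ge a(V)>(1+2\zeta)k$. Consider the doublings of $\gamma$ up to the first one that takes $\mu$ above $(1+2\zeta)k$. One of them raises $\mu$ by at least $\zeta k/h$. A minimizer $W$ of $\Phi_\gamma$ satisfies $\mu(2\gamma)\le\mu(\gamma)+\gamma\vol(W)$. So for some $\gamma$, the set $W=W_a$ has
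\[\Phi_\gamma(W)\le(1+2\zeta)k\qquad\text{and}\qquad\gamma\vol(W)\ge\zeta k/h .\]
In particular $W\ne\emptyset$ and $N[W]\ne V$.

\emph{Most of $W$ is in $L$.} Put $W_L=W\cap L$ and $Q=(N[W]\cap N[L])\setminus W_L$. The set $Q$ contains $N(W_L)$ and $S\cap W$. Define
\[c=|Q|+a\big(V\setminus(W_L\cup Q)\big)+b_a(W_L).\]
Then $c\ge\Phi_0(W_L)$, because $a\le1$. Comparing the contribution of each vertex shows that $c+\Phi_0(W\cup L)=\Phi_0(W)+\Phi_0(L)$. Therefore
\[c\le\Phi_0(W)+3\xi\le(1+3\zeta)k .\]
Now $\Phi_\gamma(W)\le\Phi_\gamma(W_L)$ gives $\gamma\vol(W\setminus L)\le3\xi$. Also $a(V)\le|W_L|+c$. We conclude that
\begin{equation}\label{eq:pure}
\vol(W\setminus L)\le\zeta^2\vol(W),\qquad|Q|\le(1+3\zeta)k,\qquad|W_L|\ge\eta k/2\ge2t .
\end{equation}

\emph{The set $W\setminus F$ is clean.} Every nonempty subset of $W$ has at least $\kappa$ neighbors, and the total supply exceeds $\kappa$. So the flow has value at least $\kappa\ge(1-\zeta)k$. By \eqref{eq:pure}, the supply outside $L$ is at most $\zeta k$. Hence at least $(1-2\zeta)k$ units start in $W_L$, and all of them enter $Q$. So at most $5\zeta k<\theta_1$ vertices of $Q$ are not entered. These include all of $S\cap(W\setminus F)$.

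\emph{The set $F$ is small.} Each $v\in F$ uses its whole supply. Otherwise some flow entering $v$ could start at $v$ instead, at lower cost. The flow has value at most $|N(W)|\le2k$. With \eqref{eq:vol} and \eqref{eq:pure}, this gives
\[\vol(F)\le2\zeta\vol(W)\le14\zeta k|W_L| .\]

By Claim~\ref{c:twin} applied to $Q$, at least half of the vertices of $W_L$ have more than $\eps k/4$ neighbors in $W_L$. So $e(W_L)\ge\eps k|W_L|/16$. For $Z=W_L\setminus F$ we obtain
\[\psi_Q(Z)\ge e(W_L)-(1+1/\eta)\vol(F)>2\eta k|Z| .\]
Since $\theta_1|Q|\le\eta^2k^2$, Lemma~\ref{lem:serve} applies.
\end{proof}

\subsection{Finding Seeds}\label{sec:seed}

A \emph{scale} is a power of two $\ell$ with $\eps k/4\le\ell\le n$. The side $L$ \emph{has scale} $\ell$ if $\ell\le|L|<2\ell$. Both sides have a scale, because the cut is balanced.

\begin{lemma}\label{lem:seeds}
For each scale $\ell$ there is an $\Oh(m)$-time procedure that outputs a family $\cS_\ell$ of $\Oh(n/\ell)$ seeds with total support $\Oh(m)$. It also calls \textsc{Extract} with thresholds $\theta_1$ and $\theta_2$, and each vertex takes part in at most two calls. If $L$ has scale $\ell$, then
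\begin{enumerate}
\item $\sum_{a\in\cS_\ell}a(L)=\Oh(k)$, and
\item these calls serve $L$, or $\cS_\ell$ contains an $L$-seed.
\end{enumerate}
\end{lemma}

The rest of this subsection proves the lemma. Suppose $L$ has scale $\ell$. By \eqref{eq:vol}, $\vol(L)\le12k\ell$.

If $\ell\le K^3k$, let $H=V$. Otherwise let $H$ be the set of vertices of degree at least $\ell/K$. Call the vertices of $H$ \emph{heavy} and the others \emph{light}. In the second case $|N[L]\cap H|\le13Kk$. In both cases
\begin{equation}\label{eq:heavy}
|N[L]\cap H|\le3K^3k\qquad\text{and}\qquad\vol(S\setminus H)\le k\ell/K .
\end{equation}
We run two constructions and let $\cS_\ell$ be the union of their seeds. Each satisfies item 1. The first satisfies item 2 if $e(L\setminus H)>10\eta k\ell$, and the second does so otherwise.

\paragraph{Many edges between light vertices.}
We run this construction only if $\ell>K^3k$. We need a decomposition that cuts few edges inside the unknown set $L$. We get it by iterating a trimming step in the style of \cite{SW}.

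Let $U_1=V\setminus H$. In round $i$, apply Fact~\ref{f:exp} to $G_i=G[U_i]$. Let $c_i(v)$ be the number of edges at $v$ that join different pieces. Write $\vol_i$ and $\partial_i$ for volume and edge boundary in $G_i$. With one minimum cut computation, find the set $Z=U_{i+1}\subseteq U_i$ that maximizes
\[c_i(Z)-\zeta\vol_i(Z)-(h/\zeta)|\partial_iZ| .\]
If $G_i$ has no edges, take $U_{i+1}=\emptyset$. The maximum is nonnegative, so $\vol_i(U_{i+1})\le|E(G_i)|/2$. Hence there are at most $h$ rounds.

The sets $P\setminus U_{i+1}$, for the pieces $P$ of round $i$, partition $V\setminus H$. We call them \emph{parts}. Call \textsc{Extract}$(X,\theta_1)$ on each part $X$, and then \textsc{Extract}$(I,\theta_2)$ on each run $I$ of these calls. For every piece $P$ with $e(P)\ge\zeta k\ell$, output the seed
\[a_P(v)=k^+\deg_{G[P]}(v)\big/2^{\lfloor\log_2(2e(P))\rfloor}\qquad(v\in P).\]
We have $a_P(v)\le2\deg_{G[P]}(v)/(\zeta\ell)\le1$. There are $O(hn/\ell)$ such seeds, with total support at most $hn$ and total mass $O(hk)$ on $L$.

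\begin{claim}\label{c:lost}
Let $x$ count the edges from $L\setminus H$ to $S\setminus H$, together with the edges inside $L\setminus H$ that join different runs of the calls with $\theta_1$. Then $x\le3\eta^3k\ell$.
\end{claim}

\begin{proof}
Put $L_i=L\cap U_i$. By \eqref{eq:heavy}, $|\partial_iL_i|\le k\ell/K$. Let $x_i$ be the number of edges inside $L_i$ with exactly one end in $U_{i+1}$. Comparing $U_{i+1}$ with $U_{i+1}\cup L_i$ and with $U_{i+1}\setminus L_i$ gives
\[c_i(L_i\setminus U_{i+1})\le\zeta\vol(L_i\setminus U_{i+1})+\frac h\zeta|\partial_iL_i|
\qquad\text{and}\qquad x_i\le\frac\zeta h\vol(L)+|\partial_iL_i| .\]
Every edge inside $L\setminus H$ that joins different parts is counted by one of the left sides for some $i$. Summing over $i$ and adding the edges to $S\setminus H$ gives at most $2\zeta\vol(L)+O(h^2k\ell/K)\le25\zeta k\ell$. By Lemma~\ref{lem:runs}, the runs cut at most $\theta_1|L|\le2\eta^3k\ell$ further edges.
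\end{proof}

Assume $e(L\setminus H)>10\eta k\ell$. At most $\eta^{-3}$ parts are not clean. Suppose first that they contain at least $\eta k\ell$ edges of $G[L]$. Then some piece $P$ contains at least $\zeta k\ell$ such edges. At most $k\ell/K$ edges of $G[P]$ leave $L$. By expansion, one of $P\cap L$ and $P\setminus L$ has volume at most $k\ell/(K\phi)=k\ell/h^3$ in $G[P]$, and it must be $P\setminus L$. So $a_P(R)\le2k/(\zeta h^3)\le\xi$, and $a_P$ is an $L$-seed.

Now suppose that they contain fewer edges. Let $\mathcal I$ be the set of runs of clean parts that meet $L$. If one of them has at least $k^+$ vertices, then $L$ is served by Lemma~\ref{lem:runs}. Otherwise remove from $\mathcal I$ the runs that are not clean for $\theta_2$. There are at most $K^2$ of these, and they contain at most $2K^2k^2\le\eta k\ell$ edges. With $B=N[L]\cap H$, Claim~\ref{c:lost} gives
\[\sum_{I\in\mathcal I}\psi_B(I\cap L)\ge8\eta k\ell-3x/\eta>4\eta k\ell\ge2\eta k\sum_{I\in\mathcal I}|I\cap L| .\]
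Also $\theta_2|B|\le13k^2/K\le\eta^2k^2$. So Lemma~\ref{lem:serve} applies to some call \textsc{Extract}$(I,\theta_2)$, and $L$ is served.

\paragraph{Few edges between light vertices.}
Put $d=k/\eta$, $D=\ell/\eta$ and $\rho=K^4$. Then $D\ge k$, and every vertex of $L$ has degree at most $2\ell+k\le D$. We use two sampling lemmas.

\begin{lemma}\label{lem:bucket}
In $\Oh(m)$ time one can compute sets called \emph{buckets}, each consisting of at most $D$ vertices of degree at most $d$, such that each vertex is in at most $\rho^{10}$ buckets and the following holds. Let $P$ be a set of at least $D/\rho$ vertices of degree at most $d$. Let $Q$ be a set of at most $\rho d$ vertices of degree at most $D$. If each vertex of $P$ has at least $d/\rho$ neighbors in $Q$, then some bucket contains at least $D/\rho^5$ vertices of $P$.
\end{lemma}

\begin{lemma}\label{lem:thin}
Given $N\le n$ subsets of size at most $d$ of a set $\Omega$ with $|\Omega|\le\rho^7d$, one can select $\Oh(1)$ of them in $\Oh(Nd)$ time so that the following holds. If a set $R'\subseteq\Omega$ is disjoint from at least $N/\rho^6$ of the given sets, then some selected set contains at most $\xi/2$ elements of $R'$.
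\end{lemma}

For each bucket $B$, let $\Omega_B$ be the set of heavy vertices with at least $D/\rho^7$ neighbors in $B$. Then $|\Omega_B|\le\rho^7d$. For $v\in B$, put $A_v=N(v)\cap\Omega_B$. We \emph{retain} $v$ if $|N(v)\setminus A_v|\le\eps k/4$.

Apply Lemma~\ref{lem:thin} to the sets $A_v$ of the retained vertices. For each selected set $A_u$, apply the lemma again to the sets $A_v$ of retained vertices with $|A_u\cup A_v|\ge k^+$. For each $A_v$ selected this time, output the indicator function of $A_u\cup A_v$ as a seed.

A bucket yields $\Oh(1)$ seeds, and it yields none unless it has at least $D/\rho^7$ vertices. So there are $\Oh(n/\ell)$ seeds, each with support at most $2d$. The time is $\Oh(nd)=\Oh(m)$. A vertex of $L$ has degree at most $D$, so it lies in at most $\rho^{17}$ sets $\Omega_B$. With \eqref{eq:heavy}, this proves item 1.

Assume $e(L\setminus H)\le10\eta k\ell$. Let $L^*$ be the set of vertices of $L$ that have degree at most $d$, more than $\eps k/4$ neighbors in $L$, and at most $\eps k/8$ light neighbors. The first condition excludes at most $12\eta\ell$ vertices. The second excludes at most $t$, by Claim~\ref{c:twin} for $S$. The third excludes none if $\ell\le K^3k$. Otherwise it excludes at most $12Kk\le12\ell/K^2$ heavy vertices and at most $8(20\eta+1/K)\ell/\eps\le\ell/5$ light ones. So $|L^*|\ge\ell/2$.

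Each vertex of $L^*$ has at least $\eps k/8$ neighbors in $L\cap H$. By Lemma~\ref{lem:bucket} with $Q=L\cap H$, some bucket $B$ contains a set $P\subseteq L^*$ of at least $D/\rho^5$ vertices. By \eqref{eq:heavy}, the number of edges from $P$ to $H\setminus\Omega_B$ is at most $3K^3kD/\rho^7\le k|P|/\rho$. So at least half of $P$ is retained.

For $v\in P$ the set $A_v$ is disjoint from $R$. Hence the first use of Lemma~\ref{lem:thin} selects a set $A_u$ with $|A_u\cap R|\le\xi/2$. A retained vertex $v\neq u$ with $|A_u\cup A_v|<k^+$ is a twin of $u$. So at least $|P|/2-t\ge D/\rho^6$ vertices of $P$ enter the second use, and it selects a set $A_v$ with $|A_v\cap R|\le\xi/2$. The union $A_u\cup A_v$ gives an $L$-seed. This completes the proof of Lemma~\ref{lem:seeds}.

\subsection{The Algorithm}\label{sec:all}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Choose $q=\Oh(1)$ so that the bound in item 1 of Lemma~\ref{lem:seeds} is at most $q\xi$. To \emph{try} a seed $b$ means to run \textsc{Refine}$(\cS,b)$ for every scale $\ell$ and every $q$-class $\cS$ of $\cS_\ell$. By Fact~\ref{f:hash} and Lemmas~\ref{lem:refine} and~\ref{lem:seeds}, the side $L$ is served once we have tried an $R$-seed. Likewise, $R$ is served once we have tried an $L$-seed.

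We will try $\Oh(1)$ seeds, so each vertex takes part in $\omega=\Oh(1)$ calls of \textsc{Extract}. A set that is not clean contains at least $k/K^2$ vertices of $S$. So at any time at most $\beta=\lceil\omega K^2\rceil$ groups are not clean, and the algorithm knows the current value of $\beta$. The algorithm is as follows.
\begin{enumerate}
\item Run Lemma~\ref{lem:seeds} for every scale.
\item Try the constant function $k^+/n$. It is a seed because $n>(1+2\eps)\kappa$.
\item From each of $\beta+1$ nonempty groups produced so far, or from all if there are fewer, take one terminal and try its indicator function. Also try every member of $\cS_\ell$ for every scale $\ell\ge\xi n/(2k^+)$.
\item Index all groups. For each union of two $(\beta+1)$-classes, apply Lemma~\ref{lem:steiner} to the terminals in these groups, with binary search on its size bound between $1$ and $k$. Return the smallest separator found.
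\end{enumerate}
The scales in step 3 have $n/\ell=O(h)$, so that step tries $\Oh(1)$ seeds. The total time is $\Oh(m)$.

We show that $L$ is served after step 3. Suppose it is not served after step 2. If $R$ is served at that point, then a clean nonempty group exists, and step 3 picks a terminal from such a group. This terminal meets $R$, so it is disjoint from $L$ by Lemma~\ref{lem:runs}. Its indicator function is an $R$-seed.

If $R$ is not served after step 2, then $\cS_\ell$ contains an $R$-seed for the scale $\ell$ of $R$. Moreover $|R|>\xi n/k^+$, since otherwise the constant function would have been an $L$-seed. So step 3 tries this $R$-seed. In both cases $L$ is served, and by symmetry so is $R$.

By Fact~\ref{f:hash}, some class contains a group serving $L$ and only clean groups, and the same holds for $R$. The cut $(L,S,R)$ respects the terminals in the union of these two classes. For this union, Lemma~\ref{lem:steiner} succeeds exactly for the size bounds greater than $\kappa$. So step 4 finds a minimum separator.
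\end{proof}

\subsection{Deterministic Sampling}\label{sec:samp}

It remains to prove Lemmas~\ref{lem:bucket} and~\ref{lem:thin}. Both use merge-and-reduce halving \cite{CM} with greedy signs in a Euclidean space \cite{KL}.

\begin{claim}\label{c:halve}
Let $s$ and $N\le2^h$ be powers of two. Given $N$ vectors of norm at most $\Gamma$, one can select $\min\{s,N\}$ of them, using $O(Ns)$ inner products, so that their mean differs from the mean of all $N$ vectors by $\sum_\nu\omega_\nu\Delta_\nu$. Here $\omega_\nu\ge0$, $\sum_\nu\omega_\nu\le h$ and $\|\Delta_\nu\|\le\Gamma/\sqrt s$. There are $O(N/s)$ terms, and each $\Delta_\nu$ is an explicit combination of $2s$ input vectors.
\end{claim}

\begin{proof}
While more than $s$ vectors remain, split them into blocks of $2s$, and split each block into pairs $(x,x')$. Choose signs one at a time so that each term $\pm(x-x')$ has nonpositive inner product with the sum of the earlier terms in its block. The signed sum then has squared norm at most $4s\Gamma^2$. Keep the positively signed vector of each pair.

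The mean of the block changes by the signed sum divided by $2s$, which we call $\Delta_\nu$. The overall mean changes by the average of these vectors. There are at most $h$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let the sets be $A_1,\dots,A_N$, and put $\sigma=\xi/(2d)=\Theta(1/h)$. With $T_r$ the Chebyshev polynomial of degree $r$, define
\[p(u)=T_r\Big(\frac{1+\sigma-2u}{1-\sigma}\Big)^2\Big/\;T_r\Big(\frac{1+\sigma}{1-\sigma}\Big)^2 .\]
The denominator is at least $(1+\sqrt\sigma)^{2r}/4$. So for some $r=O(\sqrt h\log\rho)$ we have $p\le\rho^{-7}$ on $[\sigma,1]$. Moreover $p\ge0$, $p(0)=1$, and the coefficients $p_0,\dots,p_{2r}$ have absolute value $2^{O(r)}$. Put
\[x_i=\bigoplus_{l=0}^{2r}\big(\one_{A_i}/\sqrt d\big)^{\otimes l},\qquad
w=\bigoplus_{l=0}^{2r}p_l\big(\one_{R'}/\sqrt d\big)^{\otimes l}.\]
Then $\langle x_i,w\rangle=p(|A_i\cap R'|/d)$, $\|x_i\|^2\le2r+1$ and $\|w\|\le\rho^{O(r)}$. The inner product $\langle x_i,x_j\rangle=\sum_l(|A_i\cap A_j|/d)^l$ can be computed exactly in $\Oh(d)$ time.

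Pad the list with zero vectors to a power of two, and apply Claim~\ref{c:halve}. For a suitable
\[s=\rho^{O(r)}=2^{\sqrt{\log m}\,(\log\log m)^{O(1)}}=m^{o(1)},\]
the mean of $\langle x_i,w\rangle$ changes by at most $1/(4\rho^6)$, for every $R'$. For $R'$ as in the lemma, the original mean is at least $1/(2\rho^6)$. So some selected vector has $\langle x_i,w\rangle>\rho^{-7}$, and then $|A_i\cap R'|<\sigma d=\xi/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bucket}]
Let $U$ and $M$ be the sets of vertices of degree at most $d$ and at most $D$, respectively. For $y\in M$, put $B_y=N(y)\cap U$. By Fact~\ref{f:bal}, color $M$ with $q\in(d/4,d]$ colors so that each $u\in U$ has $O(h)$ neighbors of each color.

Let $x_{u,i}$ be the sum of $\one_{B_y}$ over the neighbors $y\in M$ of $u$ with color $i$. Its norm is at most $\Gamma=O(h\sqrt D)$. Let $\bar x_u$ be the mean of $x_{u,i}$ over all colors. We will choose a few colors so that, for every $u$, the mean of $x_{u,i}$ over some set of chosen colors is within $\sqrt D/(2\rho^4)$ of $\bar x_u$.

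For two colors $i,j$, list the triples $(u,y,y')$ in which $y$ and $y'$ are neighbors of $u\in U$ with colors $i$ and $j$. There are $O(nh^2)$ triples. Sorting them gives all nonzero values $|B_y\cap B_{y'}|$. So we obtain $\langle x_{u,i},x_{u,j}\rangle$ for all $u$ in $\Oh(n)$ time.

Let $U'$ be the set of vertices not yet handled, initially $U$. Apply Claim~\ref{c:halve} with $s=\Theta(h^4\rho^8)$ to the $q$ concatenated vectors $(x_{u,i})_{u\in U'}$, and choose the selected colors. This takes $\Oh(nqs)=\Oh(m)$ time. Let $\Delta_{\nu,u}$ be the $u$-th component of $\Delta_\nu$. Within the same time we compute
\[E_u=\sum_\nu\omega_\nu\|\Delta_{\nu,u}\|^2\qquad(u\in U').\]
These numbers sum to at most $h\Gamma^2|U'|/s$, so at least half of $U'$ has $E_u\le2h\Gamma^2/s$. For such a vertex, Cauchy--Schwarz bounds the squared error of the mean by $hE_u\le D/(4\rho^8)$. We remove these vertices from $U'$ and repeat, at most $h$ times.

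The buckets are the sets $B_y$ for which the color of $y$ was chosen. Each vertex lies in $O(h^2s)\le\rho^{10}$ buckets.

Let $P$ and $Q$ be as in the lemma. We may assume $|P|=\lceil D/\rho\rceil\le D$. By Cauchy--Schwarz,
\[\sum_{u\in P}\langle\bar x_u,\one_P\rangle=\frac1q\sum_{y\in M}|B_y\cap P|^2\ge\frac{(|P|d/\rho)^2}{q|Q|}\ge\frac{|P|^2}{\rho^3}.\]
So some $u\in P$ has $\langle\bar x_u,\one_P\rangle\ge D/\rho^4$. Since $\|\one_P\|\le\sqrt D$, some chosen color $i$ has $\langle x_{u,i},\one_P\rangle\ge D/(2\rho^4)$. The vector $x_{u,i}$ is a sum over $O(h)$ buckets, so one of them contains at least $D/\rho^5$ vertices of $P$.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Large clusters of twins.}
Can the term $nt^2$ be removed? This would give a deterministic almost-linear-time algorithm for all graphs. The main obstacle for our method is a clique of twins that contains one side of the cut and most of the separator. Each flow out of that side then passes through most of the clique, so deleting it leaves nothing to extract.

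\paragraph{Removing the promise.}
Is there an algorithm that is always correct and runs in $\Oh(m+nt^2)$ time without being given $t$?

\paragraph{Directed and weighted graphs.}
Directed minimum edge cut was recently solved in randomized almost-linear time \cite{FLSW}. For vertex cuts in weighted or directed graphs, the deterministic algorithm of \cite{JNSY} takes $\Oh(mn)$ time. Does Theorem~\ref{thm:main} extend to these settings? Lemmas~\ref{lem:steiner} and~\ref{lem:runs} both use that the graph is undirected.

\end{document}
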